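\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\begin{flushright}$\square$\end{flushright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Polito's description \\ of the fourth cohomology group of $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Polito's determination of all relations among degree $4$ tautological classes on $\Mb_{g,n}$, for $g\geq2$, and of her theorem that these classes span the fourth rational cohomology group for $g\geq 8$. The relations are found by restricting to a few strata, with no induction on the genus or on the number of markings.
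\end{abstract}

\section{Introduction}

Denote by $\Mb_{g,n}$ the moduli space of stable complex curves of genus $g$ with $n$ marked points.

M. Polito \cite{Po} found all the relations among tautological classes of degree $4$ on this space, for $g\geq 2$. Apart from those inherited from degree $2$, there are none for $g\geq6$, and for $g\leq5$ they all come from a short list. From this she deduced that $H^4(\Mb_{g,n},\Q)$ is tautological for $g\geq8$. We prove both results; they are Theorems \ref{free} and \ref{main} below.

Almost all the work in \cite{Po} goes into the first result. It is obtained by induction on the genus, starting from genus $2$, through the study of large block matrices, and many of the calculations are left to the author's thesis. Our starting point is that, when a relation among boundary classes is restricted to an open stratum, only the self-intersection term survives. That term is a coefficient of the relation times the Euler class of the normal bundle. For $g\geq5$ this remark and one K\"unneth component show that every coefficient vanishes (Proposition \ref{five}). Genus $4$ needs a few more restrictions. In genus $2$ and $3$ we compare $\M_{g,n}$ with a fibre power of the universal curve, which treats all $n$ at once.

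For $g\geq6$, the proof of Theorem \ref{free} needs only the second cohomology group, the excess intersection formula, and the fact that $\kappa_2\neq0$ on $\M_g$. In low genus we quote, as Polito does, the existence of the listed relations. In place of the initial cases that she takes from E. Getzler, P. Belorousski, R. Pandharipande and C. Faber, we use O. Tommasi's result that $H^3(\M_{2,2})$ and $H^3(\M_{3,2})$ vanish.

Several ingredients have been used before. Separating strata by Euler classes goes back to M. Atiyah and R. Bott \cite{AB}. Components in $H^2\otimes H^2$ appear in \cite{Po} and, as test surfaces, in the work of Faber \cite{Fa1} and D. Edidin \cite{Ed}. Independence results for Mumford classes, overlapping with Proposition \ref{mumford}, are in \cite{AL,BSZ,Ca}. The link between odd cohomology of open strata and relations among boundary classes is exploited in \cite{BW,CL}, and the decomposition of the cohomology of fibre powers in \cite{Lo,PTY}.

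Theorem \ref{main} rests, here as in \cite{Po}, on the stable cohomology of $\M_{g,n}$. We replace the dimension count of \cite{Po} by an exact sequence of Deligne. This last step is not new: it is used by S. Canning, H. Larson and S. Payne \cite{CLP}, who extend the generation statement to all $g$, but do not determine the relations.

\section{Graphs and tautological classes}\label{graphs}

Moduli spaces are regarded as stacks, and cohomology has rational coefficients. The markings form a set $P$ with $n$ elements, and $g\geq2$.

A stable graph $\Gamma$ has a gluing map $\xi_\Gamma:\Mb_\Gamma\to\Mb_{g,P}$, where $\Mb_\Gamma$ is the product of the moduli spaces attached to the vertices. We write $\M_\Gamma$ for the product of their open parts, and set
$$p|\delta_\Gamma=\frac{\xi_{\Gamma*}(p)}{|\Aut\Gamma|},\qquad \delta_\Gamma=1|\delta_\Gamma .$$
Graphs with two edges are of four types: one vertex with two loops ($F$), two vertices joined by two edges ($E$), a separating edge with a loop at one end ($H$), and a chain of three vertices ($G$).

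The classes $\psi_i$ and $\kappa_a$ are as in \cite{AC}, and $\lambda$ is the first Chern class of the Hodge bundle. The \textbf{tautological group} $T^4_{g,P}\subset H^4(\Mb_{g,P})$ is spanned by:
\begin{itemize}
\item the \textbf{Mumford classes} $\kappa_2,\ \kappa_1^2,\ \kappa_1\psi_i,\ \psi_i^2,\ \psi_i\psi_j$;
\item the \textbf{mixed classes} $p|\delta_\Gamma$, where $\Gamma$ has one edge and $p$ is a class $\psi$ or $\kappa_1$ at a vertex;
\item the \textbf{pure classes} $\delta_\Gamma$, where $\Gamma$ has two edges.
\end{itemize}
A \textbf{boundary class} is a linear combination of mixed and pure classes.

We recall two standard facts.

\medskip\noindent\textbf{(A)} (\cite[Theorems 2.1 and 2.2]{AC}.) We have $H^1(\Mb_{h,I})=0$. The group $H^2(\Mb_{h,I})$ is spanned by $\lambda$, the $\psi_i$ and the boundary divisors, and $\kappa_1=12\lambda+\sum\psi_i-\delta$, where $\delta$ is the total boundary. For $h\geq1$ the boundary divisors are independent. Modulo these divisors, $\lambda$ and the $\psi_i$ are independent if $h\geq3$; the $\psi_i$ are independent and $\lambda=0$ if $h=2$; and all of them vanish if $h\leq1$. For $h=1$,
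\begin{equation}\label{genusone}
\psi_i=\tfrac1{12}\delta_{irr}+(\text{separating divisors}).
\end{equation}
By the Gysin sequence, the statements made modulo the boundary hold in $H^2(\M_{h,I})$. Moreover, residues identify $H^1(\M_{h,I})$ with the space of relations among boundary divisors. This space is zero for $h\geq1$, and consists of Keel's relations for $h=0$.

\medskip\noindent\textbf{(B)} (\cite[Corollaire 8.2.8]{De}.) A class on $\Mb_{g,P}$ that vanishes on $\M_{g,P}$ is a sum of push-forwards from the spaces $\Mb_\Gamma$, where $\Gamma$ has one edge.

\section{Essential classes}\label{essential}

Following \cite{Po}, we discard the generators that are redundant because of relations in degree $2$.

\begin{definition}
The set $\mathcal B^4_{g,P}$ of \textbf{essential classes} consists of:
\begin{enumerate}
\item the Mumford classes, except $\kappa_1^2$ and $\kappa_1\psi_i$ when $g=2$;
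\item the mixed classes with $\psi$ at a vertex of genus $\geq2$, or $\kappa_1$ at a vertex of genus $\geq3$, taken up to automorphisms of the graph;
\item the pure classes, with one restriction. The chains with genera $g,0,0$ whose two rational vertices together carry $A\subset P$ correspond to the boundary divisors of $\Mb_{0,A\cup\{s\}}$. For each $A$ we keep only a set of them that corresponds to a basis of $H^2(\Mb_{0,A\cup\{s\}})$.
\end{enumerate}
\end{definition}

By (A), $\mathcal B^4_{g,P}$ spans $T^4_{g,P}$. Again by (A), using $\lambda$ instead of $\kappa_1$ in the mixed classes is a triangular change of generators, and we make it. A combination of essential boundary classes then reads
\begin{equation}\label{beta}
\beta=\sum_{\text{one edge}}L_\Gamma|\delta_\Gamma+\sum_{\text{two edges}}c_\Gamma\delta_\Gamma .
\end{equation}
Here $c_\Gamma=0$ for the discarded chains, and $L_\Gamma$ is an $\Aut\Gamma$-invariant combination of classes $\psi$ at vertices of genus $\geq2$ and $\lambda$ at vertices of genus $\geq3$. The \textbf{decoration} $L_\Gamma$ is determined by its restriction to $\M_\Gamma$. Rewriting an arbitrary boundary class in the form (\ref{beta}) does not change these restrictions.

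We call $\beta$ a \textbf{boundary relation} if it vanishes in $H^4(\Mb_{g,P})$, and \textbf{trivial} if all the $L_\Gamma$ and $c_\Gamma$ are zero.

Let $k$ be the pull-back of $\kappa_2$ from $\M_g$. On $\M_{g,P}$ we have
$$\kappa_1=12\lambda+\sum\psi_i,\qquad \kappa_2=k+\sum\psi_i^2 .$$
The \textbf{Mumford part} of a tautological expression is the polynomial in $\lambda,k,\psi_i$ obtained by dropping the boundary terms and making these invertible substitutions. It is unchanged by pull-back along forgetful maps.

\section{Pull-back formulas}

If $e$ and $e'$ are nodes of a stable curve, let $L_e$ and $c(e,e')$ be the coefficients in (\ref{beta}) of the graphs obtained by smoothing all the other nodes. For an edge $e$ with halves $s,t$, put $\psi_e=\psi_s+\psi_t$.

The boundary has one local branch for each node. The branch of an edge $e$ of $\Gamma$ has normal class $-\psi_e$ along $\Mb_\Gamma$, and the other branches are transverse to $\xi_\Gamma$. The excess intersection formula \cite[Appendix A]{GP} therefore gives
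\begin{equation}\label{pull}
\begin{split}
\xi_\Gamma^*\beta={}&-\sum_e\psi_eL_e+\sum_{\{e,e'\}}c(e,e')\psi_e\psi_{e'}-\sum_{e,f}c(e,f)\psi_e\delta_f\\
&+\sum_fL_f|\delta_f+\sum_{\{f,f'\}}c(f,f')\delta_{f,f'} .
\end{split}
\end{equation}
Here $e\neq e'$ run over the edges of $\Gamma$, and $f$ over the boundary divisors of $\Mb_\Gamma$, each viewed as a further node. The last sum is over the codimension $2$ strata of $\Mb_\Gamma$. Only the first two sums survive on $\M_\Gamma$. In particular, if $\beta$ is a boundary relation and $\Gamma$ has a single edge $e$, then
\begin{equation}\label{euler}
\psi_eL_e=0\quad\text{in }H^4(\M_\Gamma).
\end{equation}

\subsection{Forgetting a point}

Let $\pi:\Mb_{g,P\cup\{x\}}\to\Mb_{g,P}$ be the universal curve, and set $\Phi(\alpha)=\pi_*(\psi_x\alpha)$. The class $\psi_x$ is zero on the canonical sections. Hence $\Phi$ takes boundary classes to boundary classes, and takes classes vanishing on $\M_{g,P\cup\{x\}}$ to classes vanishing on $\M_{g,P}$. If $N=2g-2+n$ and $Q$ does not involve $\psi_x$, then $\Phi$ acts on Mumford parts by
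\begin{equation}\label{phi}
Q\mapsto NQ,\qquad \psi_xQ\mapsto\Big(12\lambda+\sum_{i\in P}\psi_i\Big)Q,\qquad \psi_x^2\mapsto k+\sum_{i\in P}\psi_i^2 .
\end{equation}

\section{The known relations in degree $4$}\label{list}

The relations listed in \cite{Po} for $g\geq3$ have closed formulas in terms of Pixton's relations. Attach to each vertex of a stable graph a variable $\zeta$ with $\zeta^2=1$, and give vertices, markings and edges the weights
\begin{gather*}
1+5\zeta\kappa_1+\tfrac{25}2\kappa_1^2-180\kappa_2,\qquad \zeta+7\psi_i-\tfrac{455}2\zeta\psi_i^2,\\
5\zeta\zeta'-7+\tfrac{455}2(\zeta\psi+\zeta'\psi')-\tfrac{385}2(\zeta\psi'+\zeta'\psi),
\end{gather*}
respectively. Let $p_\Gamma$ be the coefficient of $\prod_v\zeta_v^{g(v)-1}$ in the product of all the weights. Let $\rho_{g,S}$ be the part in $H^4(\Mb_{g,S})$ of
$$\frac1{36}\sum_\Gamma 2^{-h^1(\Gamma)}\,p_\Gamma|\delta_\Gamma .$$
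This is a multiple of the class $\mathcal R^2_{g,(1,\dots,1)}$ of \cite{PPZ}. By \cite[Theorem 1]{PPZ}, it vanishes for $g+|S|\leq6$. When $g+|S|$ is odd, its Mumford part is
$$50\lambda^2-5k+20\lambda\sum\psi_i-10\sum\psi_i^2+4\sum_{i<j}\psi_i\psi_j .$$
The other Mumford parts below follow from (\ref{phi}).

\subsection{Genus $2$}

There are relations with Mumford parts $k$ on $\Mb_2$, $\psi_i^2$ on $\Mb_{2,\{i\}}$, and $\psi_i\psi_j$ on $\Mb_{2,\{i,j\}}$ (\cite{Mu,Ge}). There is also the boundary relation $BP_{ijl}$ of Belorousski and Pandharipande \cite{BP} on $\Mb_{2,\{i,j,l\}}$. It is symmetric in $i,j,l$, and $\psi_l$ occurs in its decoration of the divisor with rational tail $\{i,j\}$. After pull-back to $\Mb_{2,P}$, this term occurs in no $BP$ relation belonging to another triple.

\subsection{Genus $3$}

We take $\rho_{3,\emptyset}$, $\rho_{3,\{i,j\}}$, $\sigma_i=\Phi\rho_{3,\{i,x\}}$ and $\tau=\Phi\sigma_i$. The last two have Mumford parts $7(70\lambda^2-5k+24\lambda\psi_i-8\psi_i^2)$ and $7(568\lambda^2-28k)$. On $\M_{3,P}$ these relations amount to
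\begin{equation}\label{three}
\lambda^2=k=0,\qquad\lambda\psi_i=\tfrac13\psi_i^2,\qquad\psi_i\psi_j=\tfrac56(\psi_i^2+\psi_j^2).
\end{equation}

\subsection{Genus $4$}

We take $\rho_{4,\{i\}}$ and $\Phi\rho_{4,\{x\}}$. The latter has Mumford part $540\lambda^2-40k$. On $\M_{4,P}$ they amount to
\begin{equation}\label{four}
\lambda^2=\tfrac2{27}k,\qquad\lambda\psi_i=\tfrac12\psi_i^2+\tfrac7{108}k .
\end{equation}

\subsection{Genus $5$}

We take $\rho_{5,\emptyset}$, which gives $\lambda^2=\frac1{10}k$ on $\M_{5,P}$.

\bigskip

Let $\mathcal R_{g,P}$ be the set of pull-backs of these relations to $\Mb_{g,P}$, one for each choice of the subset of markings involved, written in terms of essential classes. It is empty for $g\geq6$.

We use these formulas rather than the tables in \cite{Po}, which contain some misprints. For instance, on $\Mb_{3,1}$ the coefficient of $\psi_i^2$ in the expression for $\kappa_2$ should be $+1$. The two lists have the same number of relations on the same spaces, and we shall see that for $g\geq3$ a relation is determined by its Mumford part. In particular, the relation on $\Mb_{3,\{a,b\}}$ with Mumford part $\psi_a^2+\psi_b^2-\frac65\psi_a\psi_b$, first computed in \cite{Po}, is
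$$-\tfrac3{10}\rho_{3,\{a,b\}}+\tfrac1{28}(\sigma_a+\sigma_b)-\tfrac5{1008}\tau-\tfrac1{180}\rho_{3,\emptyset}.$$

\section{Completeness of the relations}

\begin{theorem}\label{free}
For $g\geq6$ the essential classes form a basis of $T^4_{g,P}$. For $2\leq g\leq5$ the set $\mathcal R_{g,P}$ is a basis of the space of linear relations among them.
\end{theorem}

We deal first with Mumford classes. Then we turn to boundary relations, in genus at least $5$, in genus $2$ and $3$, and in genus $4$.

Call the following monomials \textbf{standard}:
$$\psi_i^2\ \ (g\geq3),\qquad k\text{ and }\psi_i\psi_j\ \ (g\geq4),\qquad\lambda\psi_i\ \ (g\geq5),\qquad\lambda^2\ \ (g\geq6).$$
By Section \ref{list}, the Mumford parts of the members of $\mathcal R_{g,P}$ other than the $BP$ relations, together with the standard monomials, form a basis of the space of Mumford parts of combinations of essential classes.

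\begin{proposition}\label{mumford}
The standard monomials are independent in $H^4(\M_{g,P})$.
\end{proposition}

\pf Let $Q$ be a combination of them that vanishes. Consider a graph with one separating edge, with halves $s,t$, and write $\M_\Gamma=\M'\times\M''$. By the Gysin sequence, the pull-back of $Q$ to $\M_\Gamma$ is divisible by $\psi_s+\psi_t$. So its component in
$$\big(H^2(\M')/\psi_s\big)\otimes\big(H^2(\M'')/\psi_t\big)$$
is zero. The monomials $k$ and $\psi_i^2$ do not contribute to this component. If $g\geq4$, take $\M'=\M_{2,\{i,s\}}$; by (A), $Q$ contains no $\psi_i\psi_j$ and no $\lambda\psi_i$. If $g\geq6$, take $\M'=\M_{3,\{s\}}$ to see that it contains no $\lambda^2$. Thus $Q=ak+\sum b_i\psi_i^2$.

By (\ref{phi}), forgetting a marking $x$ by means of $\Phi$ replaces $b_i$ by $Nb_i+b_x$. This multiplies $T_i=(2g-2)b_i+\sum_jb_j$ by $N$. Forgetting all the markings but $i$, we get $a'k+b'\psi_i^2=0$ on $\M_{g,1}$, with $b'$ a positive multiple of $T_i$. Integration along the fibres of $\M_{g,1}\to\M_g$ gives $12b'\lambda=0$. Hence all the $T_i$ vanish, and so do all the $b_i$.

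Forgetting all the markings, we are left with $a\kappa_2=0$ on $\M_g$, where $g\geq4$. The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary, and the two-point case of Faber's intersection formula (\cite{Fa2}, proved for instance in \cite{BS}) reads
$$\int_{\Mb_g}\kappa_2\kappa_{g-4}\lambda_g\lambda_{g-1}=\Big(\frac{(2g-1)(2g-3)(2g-5)}{15}-1\Big)\int_{\Mb_g}\kappa_{g-2}\lambda_g\lambda_{g-1}\neq0 .$$
By (B), $\kappa_2\neq0$ on $\M_g$, so $a=0$.
\qed

\begin{lemma}\label{divisor}
Let $h\geq3$, and let $L\in H^2(\M_{h,I})$ be a combination of $\lambda$ and the $\psi_i$.
\begin{enumerate}
\item If $\psi_sL=0$, then $L=0$ for $h\geq4$, and $L\in\Q(\lambda-\frac13\psi_s)$ for $h=3$.
\item If $L$ is symmetric in $q,r$ and $(\psi_q+\psi_r)L=0$, then $L=0$ for $h\geq4$, and $L\in\Q(\lambda-\frac18(\psi_q+\psi_r))$ for $h=3$.
\item A non-empty sum of products $\psi_i\psi_j$, with $i\neq j$, is non-zero.
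\end{enumerate}
\end{lemma}

\pf Expand in standard monomials. For $h\geq5$ the products are already in that form. For $h=4$, use (\ref{four}): the coefficient of $k$ shows that $L$ does not involve $\lambda$, and all the remaining terms are standard. For $h=3$, use (\ref{three}): the coefficient of $\psi_i^2$ shows that $L$ involves no $\psi_i$ other than $\psi_s$, respectively $\psi_q,\psi_r$. Finally, for $h=3$,
\begin{align*}
\psi_s(a\lambda+b\psi_s)&=\tfrac{a+3b}3\,\psi_s^2,\\
(\psi_q+\psi_r)\big(a\lambda+b(\psi_q+\psi_r)\big)&=\tfrac{a+8b}3\,(\psi_q^2+\psi_r^2),
\end{align*}
and a sum as in 3 is a positive combination of squares $\psi_i^2$.
\qed

\begin{proposition}\label{five}
For $g\geq5$, every boundary relation is trivial.
\end{proposition}

\pf \emph{Mixed terms.} We apply (\ref{euler}). If $e$ is a loop, or has a side of genus $\leq1$, then $\psi_e$ and $L_e$ come from a single vertex of genus $\geq g-1$. Lemma \ref{divisor} gives $L_e=0$.

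Otherwise both sides have genus $\geq2$. Write $\psi_e=\psi_s+\psi_t$ and $L_e=L'+L''$ accordingly. The component of (\ref{euler}) in $H^2\otimes H^2$ is $\psi_s\otimes L''+L'\otimes\psi_t=0$. Hence $L_e=\theta(\psi_s-\psi_t)$ for some $\theta\in\Q$, and the other components give $\theta\psi_s^2=\theta\psi_t^2=0$. One side has genus $\geq3$, so $\theta=0$.

\emph{Pure terms.} All the decorations are now zero. Let $e$ be a separating edge whose half $s$ lies on a side of genus $\geq2$. Restrict (\ref{pull}) to $\M'\times\Mb''$, where this side is smooth and the other is allowed to degenerate. The component in $H^2\otimes H^2$ is
$$-\psi_s\otimes\sum_fc(e,f)\delta_f ,$$
summed over the boundary divisors of $\Mb''$. The divisors that can occur are independent: by (A) if $\Mb''$ has positive genus, and by the choice of essential chains if it has genus $0$. So all the $c(e,f)$ vanish. This disposes of the graphs of type $H$ whose loopless vertex has genus $\geq2$, and of those of type $G$ with an end of genus $\geq2$.

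In any other graph $\Gamma$, let $v$ be a vertex lying on both edges $e,e'$, of the largest possible genus. In types $F,G,H$ its genus is at least $g-2$. In type $E$ the genera of the two vertices add up to $g-1$. So either $v$ has genus $\geq3$, or $\Gamma$ has type $E$ with genera $2,2$. Restricting (\ref{pull}) to $\M_\Gamma$ gives
$$c_\Gamma\,\psi_e\psi_{e'}=0 .$$
In the first case, the component of $\psi_e\psi_{e'}$ in $H^4(\M_v)$ is non-zero by Lemma \ref{divisor}. In the second, its component in $H^2\otimes H^2$ is non-zero by (A). Hence $c_\Gamma=0$.
\qed

\begin{proposition}\label{low}
For $g=3$, every boundary relation is trivial. For $g=2$, every boundary relation is a combination of the relations $BP_{ijl}$.
\end{proposition}

\pf Let $\partial$ be the boundary of $\Mb_{g,P}$. An expression (\ref{beta}) defines a class in the cohomology with supports $H^4_\partial(\Mb_{g,P})$.

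\emph{Step 1: if this class is zero, then $\beta$ is trivial.} On the locus of curves with at most one node, the Thom isomorphism identifies the class with the collection of the restrictions of the $L_\Gamma$ to $\M_\Gamma$. So the decorations vanish. By the localization sequence, the formal sum $\sum c_\Gamma\delta_\Gamma$ is then a sum of residues of classes in $H^1(\M_\Gamma)$, for graphs with one edge. By (A), these residues are Keel's relations on rational tails. No non-zero combination of them involves only essential chains.

\emph{Step 2: the fibre power.} Let $X\to\M_g$ be the $n$-fold fibre power of the universal curve. Then $\M_{g,P}=X\setminus D$, where $D$ is the union of the diagonals $\Delta_{ij}$. We claim that $H^3(X)=0$.

We have $H^3(\M_{g,2})=0$, by \cite[Corollary III.2.2]{To1} for $g=2$ and \cite[Theorem 1.1]{To2} for $g=3$; see also \cite{BW}. Since $H^1(\M_{g,1})=0$, the Gysin sequence gives the claim for $n=2$. The Leray spectral sequence of the smooth projective map $X\to\M_g$ degenerates, so
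$$H^3(X)=\bigoplus_qH^{3-q}(\M_g,R^q),$$
where $R^q$ is the local system of $q$-th cohomology groups of the fibres. Let $V$ be the local system of first cohomology groups of curves. For $q\leq2$, the system $R^q$ is a sum of copies of $\Q$, $V$ or $V\otimes V$, which already occur in $R^q$ for $n=2$. The system $R^3$ has no invariants, because $-1\in\mathrm{Sp}(2g,\mathbb Z)$ lies in the monodromy group. The claim follows.

\emph{Step 3: passing to $X$.} A boundary relation $\beta\in H^4_\partial(\Mb_{g,P})$ is the coboundary of some $u\in H^3(\M_{g,P})$. Let $\gamma\in H^4_D(X)$ be the coboundary of $u$ in $X$. If $\gamma=0$, then $u=0$ by Step 2, and $\beta$ is trivial by Step 1.

View cohomology with supports as Borel--Moore homology. By naturality, $\gamma$ is obtained by restricting $\beta$ to the preimage of $\M_g$ and pushing forward along the proper map from this preimage to $X$. Write the decoration of the divisor with rational tail $\{i,j\}$ as
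$$L_{ij}=a_{ij}\lambda+b_{ij}\psi_s+\sum_{l\neq i,j}b_{ij,l}\psi_l ,$$
where $s$ is the node. Let $K_i$ be the relative canonical class of the $i$-th factor of $X$. Then
\begin{align*}
\gamma={}&\sum_{i<j}\Delta_{ij}\Big(a_{ij}\lambda+b_{ij}K_i+\sum_{l\neq i,j}b_{ij,l}K_l\Big)\\
&+\sum m_{ijl}\Delta_{ijl}+\sum m_{ij|lp}\Delta_{ij}\Delta_{lp}
\end{align*}
for some constants $m$, because all the remaining contributions are supported on diagonals of codimension $2$.

\emph{Step 4: restricting to a fibre.} The image of $\gamma$ in $H^4(X)$ is zero, and we restrict it to a fibre $C^n$. There $\lambda=0$, $K_i=(2g-2)o_i$ and $\Delta_{ij}=o_i+o_j+\eta_{ij}$, where $o_i$ is the class of a point and $\eta_{ij}\in H^1\otimes H^1$. The three classes $\eta_{ij}\eta_{lp}$ on four given factors are independent, since $g\geq2$. So all the $m_{ij|lp}$ vanish. The coefficient of $\eta_{ij}o_l$ then gives
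$$m_{ijl}=-(2g-2)\,b_{ij,l}.$$
In particular $b_{ij,l}$ is symmetric in its three indices. If all the $b_{ij,l}$ vanish, so do the $m_{ijl}$, and the coefficient of $o_io_j$ gives $b_{ij}=0$.

For $g=2$ there are no terms $a_{ij}\lambda$. Subtracting multiples of the $BP_{ijl}$ from $\beta$, we can make all the $b_{ij,l}$ vanish, and then $\gamma=0$. For $g=3$, equation (\ref{euler}) and Lemma \ref{divisor} give $b_{ij,l}=0$ and $a_{ij}=-3b_{ij}$. Again $\gamma=0$.
\qed

\begin{proposition}\label{genusfour}
For $g=4$, every boundary relation is trivial.
\end{proposition}

\pf \emph{Mixed terms.} The argument of Proposition \ref{five} leaves only the following decorations:
\begin{itemize}
\item $a\big(\lambda-\frac18(\psi_q+\psi_r)\big)$ on the loop;
\item $a_A(\lambda-\frac13\psi_s)$ on the edge with genera $3,1$, where $A$ is the set of markings on the side of genus $3$;
\item $\theta_A(\psi_s-\psi_t)$ on the edge with genera $2,2$, where $A$ is the set of markings on the side of $s$.
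\end{itemize}

Restrict (\ref{pull}) to $\M_{3,A\cup\{s\}}\times\Mb_{1,A^c\cup\{t\}}$. The coefficient of $\lambda$ in the component $H^2\otimes H^2$ is $-a_A\psi_t+a\delta_{irr}+(\text{separating divisors})$. By (\ref{genusone}), $a_A=12a$.

Next apply (\ref{pull}) to the loop, and restrict to the universal curve $\pi$ over $\M_{3,P\cup\{q\}}$, with $r$ as the moving point. The only divisors $f$ are the disjoint sections $r=q$ and $r=i$, for $i\in P$. The first is a node with genera $3,1$, and the others are non-separating nodes. We push forward and take the coefficient of $\lambda$. We have $\pi_*(\psi_q+\psi_r)=n+6$, and $\pi_*\big((\psi_q+\psi_r)^2\big)=12\lambda$ modulo $\psi$ classes. The pure terms contribute only $\psi$ classes. Therefore
$$0=-(n+6)a+\tfrac32a+a_P+na=\tfrac{15}2a ,$$
and $a$ and all the $a_A$ vanish.

Now pull $\beta$ back to $\Mb_{3,P\cup\{x\}}$ by attaching a fixed elliptic curve at $x$. Since $a_P=0$, formula (\ref{pull}) shows that the result is a boundary relation. Consider the divisor whose side of genus $2$ carries $A$, and whose side of genus $1$ carries $A^c\cup\{x\}$. As $\psi$ classes vanish on open moduli spaces of genus $1$, its decoration is $\theta_A\psi_s$. Proposition \ref{low} gives $\theta_A=0$.

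\emph{Pure terms.} The argument of Proposition \ref{five} leaves the graphs in which $v$ has genus $2$ and every other vertex has genus $1$. Let $c_F$ be the coefficient of the graph of type $F$. Any other such graph $\Gamma$ has a vertex $w$ of genus $1$, joined to $v$ by an edge $e'$ whose half at $w$ we call $t$. Let $s$ be a half at $v$ of the other edge $e$. Restrict (\ref{pull}) to $\M_v\times\Mb_w$, keeping the curve at the third vertex, if there is one, fixed and smooth. The coefficient of $\psi_s$ in the component $H^2\otimes H^2$ gives
$$c_\Gamma\,\psi_t=\sum_fc(e,f)\delta_f\quad\text{in }H^2(\Mb_w).$$
By (\ref{genusone}), $c_\Gamma=12\,c(e,f_0)$, where $f_0$ corresponds to the divisor $\delta_{irr}$ of $\Mb_w$. The pair $(e,f_0)$ has type $F$ if $\Gamma$ has type $E$ or $H$, and type $H$ if $\Gamma$ has type $G$. So $c_\Gamma$ is $12c_F$ in the first two cases, and $144c_F$ in the third. Thus $\beta$ is $c_F$ times a non-zero effective cycle. Since $\Mb_{4,P}$ has a projective coarse space, $c_F=0$.
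\qed

\noindent\textbf{Proof} of Theorem \ref{free}. Take a relation among essential classes. Subtracting a combination of members of $\mathcal R_{g,P}$, we may assume that its Mumford part involves only standard monomials. That part vanishes on $\M_{g,P}$, so it is zero by Proposition \ref{mumford}. What is left is a boundary relation. By Propositions \ref{five}, \ref{low} and \ref{genusfour}, it is trivial if $g\geq3$, and a combination of the $BP_{ijl}$ if $g=2$.

Finally, $\mathcal R_{g,P}$ is linearly independent. The members other than the $BP_{ijl}$ have independent Mumford parts, and the $BP_{ijl}$ are distinguished by the coefficients $b_{ij,l}$.
\qed

\section{Generation of the cohomology group}

\begin{theorem}\label{main}
For $g\geq8$, we have $H^4(\Mb_{g,P})=T^4_{g,P}$. Hence $\mathcal B^4_{g,P}$ is a basis of this group.
\end{theorem}

\pf In degrees $d$ with $3d\leq2g-2$, the cohomology of $\M_{g,P}$ is generated by the classes $\kappa_a$ and $\psi_i$. This is the theorem of Madsen and Weiss \cite{MW}, combined with Harer stability in the range of \cite{Bo,RW} and with \cite{Lo} for the markings. It applies to $d=4$. So, after subtracting Mumford classes, a given class in $H^4(\Mb_{g,P})$ vanishes on $\M_{g,P}$. By (B), it is then a sum of push-forwards of classes in $H^2(\Mb_\Gamma)$, where $\Gamma$ has one edge. By (A) and the K\"unneth formula, these push-forwards are boundary classes. The second assertion follows from Theorem \ref{free}.
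\qed

\end{document}
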